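\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MP}{\mathtt{MP}}
\newcommand{\Pot}{\mathrm{Pot}}
\newcommand{\thresh}{\mathtt{Th}}
\newcommand{\zug}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\title{Infinite-Duration Poorman-Bidding Games\\ with Income and Costly Bids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bidding game, an auction decides in every round which of two players moves a token on a graph. Under \emph{poorman} bidding the winner pays a bank. Avni, Henzinger, and Ibsen-Jensen solved mean-payoff poorman games in which budgets are never refilled and spending is free, and they asked for extensions that capture real ongoing auctions. We study games in which both players earn a vertex-dependent \emph{income} and \emph{payments count in the payoff}. We associate a biased random-turn game with every pair of shadow prices for the two budgets. Our main theorem expresses the value of a strongly-connected game by maximizing, over \emph{concave curves} of shadow prices, the smallest random-turn value on the curve. The formula is exact for all but finitely many shifts of one player's income, it always holds up to an arbitrarily small subsidy, and it covers all initial budgets outside finitely many strips of bounded width. For constant incomes it reduces to a best response in a Tullock contest. That formula remains valid with any number of competitors, hidden budgets and bids, and random transitions. We also determine the complexity of the value problem: it is NP-complete for a profit-maximizing bidder when incomes are constant, and PSPACE-complete in general.
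\end{abstract}

\section{Introduction}
Games of infinite duration on graphs are the standard model of a system that interacts forever with an adversarial environment. Two players move a token along the edges, and the resulting path determines a payoff. In a \emph{mean-payoff} game the vertices have weights, and the players Max and Min respectively maximize and minimize the long-run average weight.

In \emph{bidding games} \cite{LLPU96,LLPSU99} the players hold budgets and every move is sold in an auction. The winner pays the loser under \emph{Richman} bidding and pays a bank under \emph{poorman} bidding. Avni, Henzinger, and Ibsen-Jensen \cite{AHI18} proved that a strongly-connected mean-payoff poorman game in which Max holds a fraction $r$ of the money has the same value as the \emph{random-turn game} in which a coin gives him each move with probability $r$.

Their main application is to auctions for online advertisements, and they list the assumptions that separate their model from such auctions: payments do not affect utility, there are only two bidders, budgets are public, and transitions are deterministic. The first assumption is tied to the fact that budgets are never refilled. The total payment is then finite, so it disappears from the long-run average. Payments can matter only if the bidders have an income.

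\begin{example}\label{ex:slot}
One ad slot is sold every day and is worth $R$ to Max, who maximizes his average profit. Min receives $b<R$ per day and may save it. If Max can afford to bid $x\in(b,R)$ every day, then Min wins at most a fraction $b/x$ of the days, and his profit is at least $(R-x)(1-b/x)$. The best constant bid yields $(\sqrt R-\sqrt b)^2$. Our results show that this is optimal. They also give the optimum when Max's own income is small, or when the worth of an ad depends on the ads shown before it.\hfill$\square$
\end{example}

We study games in which, at a vertex $v$, Max and Min receive incomes $a(v)$ and $b(v)$. Each unit that Max pays lowers the payoff by $\lambda\geq0$, and each unit that Min pays raises it by $\mu\geq0$. Vertex-dependent incomes model bidders who reinvest their revenue. A player must now weigh reward against income, and may save for a long time before spending. The ratio of the budgets no longer describes the state of the game.

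\begin{example}\label{ex:rich}
A vertex records whose ad was shown on each of the last two days. Each player receives $3$ per day, and $16$ more if both ads were theirs. Max maximizes the frequency of his ad, and $\lambda=\mu=0$. For large budgets the value is $1/4$ when Max holds less than half of the money and $3/4$ when he holds more than half (Example~\ref{ex:rich2}). Without income, the value would equal his share of the money.\hfill$\square$
\end{example}

Our main result is an equivalence with a two-parameter family of random-turn games. Let $\MP^p(u)$ be the value of the random-turn game with bias $p$ and weights $u$, and let $w$ be the weights of the bidding game. For \emph{shadow prices} $\alpha,\beta\geq0$ of the two budgets, put
\[
H(\alpha,\beta)=\MP^{p}(w+\alpha a-\beta b),\qquad p=\frac{\mu+\beta}{\lambda+\mu+\alpha+\beta}.
\]
The initial budgets fall into finitely many \emph{zones}, which are separated by strips of bounded width. Example~\ref{ex:rich} has two zones. If there is one zone, then it contains all initial budgets, and the answer is
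\begin{equation}\label{eq:intro}
\max_{\substack{Y:[0,\infty)\to[0,\infty)\\ \text{continuous and concave}}}\ \inf_{\alpha\geq0}\ H(\alpha,Y(\alpha)).
\end{equation}
In general it is a minimum of finitely many such expressions (Theorem~\ref{thm:main}). Min can always hold the payoff to this number. Max comes arbitrarily close to it with any positive addition to his income, and generically he needs none. For Max we turn a curve into a strategy using Blackwell's approachability method. For Min we consider the linear inequalities that hold on all states from which she fails. Their coefficients form a convex set, whose boundary would be a curve in~\eqref{eq:intro}.

When the incomes are constant and $\mu=0$, the value always exists and equals
\[
\max_{0\leq y\leq a}\ \Big(\MP^{y/(y+b)}(w)-\lambda y\Big).
\]
Thus Max obtains exactly what he would get by buying $y$ lottery tickets per round against $b$ tickets of Min, as in a Tullock contest \cite{Tul80}. This formula survives when all four assumptions above are dropped together (Theorem~\ref{thm:auction}).

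Finally, we determine the complexity of these games. Without income, strongly-connected games reduce to stochastic mean-payoff games \cite{AHI18}. The latter are in NP and coNP, and a recent preprint solves them in quasi-polynomial time \cite{OAI26}. We show that the problem is NP-complete with constant incomes and $\mu=0$, and PSPACE-complete with vertex-dependent incomes.

\paragraph*{Related work}
Infinite-duration bidding games were introduced in \cite{AHC19}. Equivalences with random-turn games are also known for taxman and all-pay bidding \cite{AHZ19,AJZ21}. We take from \cite{AHC19,AHI18} the idea of bidding in proportion to a difference of potentials. Other extensions treat random transitions \cite{AHIN19}, discrete budgets \cite{AS25}, turn-based vertices \cite{AHG26}, and several players \cite{AM26,BGH26}. With a hidden budget and no income, mean-payoff poorman games need not have a value in pure strategies \cite{AJZ23}, in contrast to Theorem~\ref{thm:auction}.

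The closest model is \emph{bidding games with charging} \cite{AGHM24}. That work has vertex-dependent income, treats qualitative objectives, and rescales the budgets to sum to $1$ in every round. Its authors point out that without rescaling, thresholds are no longer ratios. We do not rescale. In turn-based games, an energy constraint has been combined with a mean-payoff objective \cite{BHRR19} and with an energy constraint on the opponent \cite{KS22}.

Shadow prices for budgets are the basis of pacing in repeated auctions \cite{BG19}. Fikioris et al.\ \cite{FKK26} guarantee a proportional number of wins against a budgeted adversary in a stateless auction, and they too reduce to an opponent who matches every bid. Our strategy for Max uses the projection argument of Blackwell \cite{Bla56}. Our argument for Min is related in spirit to Spinat's characterization of approachable sets \cite{Spi02}. The new difficulty is that both players must stay solvent at all times.

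\section{Preliminaries}
A game is a tuple $\G=\zug{V,E,w,a,b,\lambda,\mu}$. Here $\zug{V,E}$ is a finite directed graph in which every vertex has a successor, $w:V\to\R$ gives the weights, $a,b:V\to\R_{>0}$ give the incomes, and $\lambda,\mu\geq0$. For $\kappa>-\min a$, the game $\G+\kappa$ is obtained by replacing $a$ with $a+\kappa$. We write $\|\cdot\|$ for the maximum norm and $|\cdot|$ for the Euclidean norm.

\paragraph{Strategies and plays}
A \emph{configuration} $\zug{v,B,C}$ consists of a vertex and the budgets $B,C\geq0$ of Max and Min. In a round, the players simultaneously submit bids that do not exceed their budgets. The higher bidder moves the token to a successor of $v$ and pays the bank. Then $a(v)$ is added to $B$ and $b(v)$ to $C$. Ties are broken arbitrarily. The payment may be any amount between the two bids, so we cover both first-price and second-price auctions. A \emph{strategy} maps each history to a bid and a successor.

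\paragraph{Objectives}
The \emph{profit} of a round at $v$ is $w(v)$, minus $\lambda$ times Max's payment, plus $\mu$ times Min's payment. Let $P_t$ be the total profit of the first $t$ rounds. The \emph{payoff} is $\liminf_{t}P_t/t$. The case $\lambda=1$, $\mu=0$ is that of an advertiser who maximizes revenue minus cost.

\begin{definition}({\bf Value})
A number $c$ is the \emph{value} at a configuration if, for every $\eps>0$, Max can guarantee a payoff of at least $c-\eps$ and Min can guarantee a payoff of at most $c+\eps$.
\end{definition}

\begin{definition}({\bf Lead})
For $q\in[0,1]$, Max's \emph{lead} over the ratio $q$ is $L_q=(1-q)B-qC=B-q(B+C)$.
\end{definition}

\paragraph{Random-turn games}
In the random-turn game with bias $p\in[0,1]$, Max makes each move with probability $p$ and Min makes it otherwise \cite{PSSW07}. On a strongly-connected graph with weights $u$, the optimal expected mean payoff does not depend on the initial vertex (see Lemma~\ref{lem:pot}). We denote it by $\MP^p(u)$.

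\section{Mean-Payoff Poorman Games with Income}
Except in Section~\ref{sec:general}, the graph is strongly connected.

\subsection{Warm up: a single ad slot}
In Example~\ref{ex:slot}, suppose that Max regards each unit of Min's budget as a loss of $\beta$, so that he tracks $P-\beta C$. With the bid $x=R/(1+\beta)$ he gains $R-x$ if he wins and $\beta x$ if he loses, and these amounts are equal. Hence $P-\beta C$ grows by at least $R\beta/(1+\beta)-\beta b$ per round, which is $H(0,\beta)$. Since $C\geq0$, the profit grows at least as fast.

The argument fails if Max runs out of money. He must then put a price $\alpha$ on his own budget, and change both prices as the budgets change. We first analyze fixed prices on an arbitrary graph, and then describe how they should change.

\subsection{Potentials and shadow prices}
For a function $\Pot:V\to\R$, let $v^+$ and $v^-$ be successors of $v$ that maximize and minimize it. The \emph{span} of $\Pot$ is its maximum minus its minimum. The next lemma is standard, but we need a bound that is uniform in $p$.

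\begin{lemma}\label{lem:pot}
For all $p\in[0,1]$ and $u:V\to\R$ there are a \emph{potential} $\Pot$ and a number $h$ with
\begin{equation}\label{eq:pot}
\Pot(v)+h=u(v)+p\,\Pot(v^+)+(1-p)\,\Pot(v^-)\qquad(v\in V).
\end{equation}
Every solution has $h=\MP^p(u)$ and span at most $3^{|V|}\|u\|$. The function $\MP^p(u)$ is continuous, semialgebraic, and nondecreasing in $p$ and in $u$.
\end{lemma}
\begin{proof}
Assume $p\geq1/2$. The other case is symmetric. For $\gamma\in[2/3,1)$, the contraction principle gives a solution of $\pi(v)=u(v)+\gamma(p\pi(v^+)+(1-p)\pi(v^-))$. Its minimum $m$ satisfies $(1-\gamma)|m|\leq\|u\|$. So every edge $\zug{v,v'}$ satisfies
\[
\pi(v)-m\geq-2\|u\|+(\pi(v')-m)/3 .
\]
Following shortest paths from a minimizer gives $\pi-m\leq3^{|V|}\|u\|$. A limit point of $(\pi-m,(1-\gamma)m)$ as $\gamma\to1$ solves~\eqref{eq:pot}.

Take any solution, and consider the weight collected in $t$ rounds, plus the current potential, minus $ht$. It is a submartingale if Max always moves to $v^+$, and a supermartingale if Min always moves to $v^-$. Hence $h=\MP^p(u)$. In particular $|h|\leq\|u\|$, so the estimate above bounds the span of every solution. Using the same moves for $(p',u')$ gives monotonicity and
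$|\MP^{p'}(u')-h|\leq3^{|V|}\|u\|\,|p-p'|+\|u-u'\|$. Finally, \eqref{eq:pot} is a first-order condition over the reals.
\end{proof}

A \emph{price vector} is a nonnegative triple $n=(z,\alpha,\beta)$ with $d(n):=z(\lambda+\mu)+\alpha+\beta>0$. Put
\[
\ell_n=zP+\alpha B-\beta C,\qquad p(n)=\frac{z\mu+\beta}{d(n)},\qquad H(n)=\MP^{p(n)}(zw+\alpha a-\beta b),
\]
and fix a corresponding potential $\Pot_n$. The function $H$ is continuous and positively homogeneous. The \emph{$n$-policy} bids
\[
x_n(v)=\big(\Pot_n(v^+)-\Pot_n(v^-)\big)/d(n)
\]
at $v$. Upon winning, it moves to $v^+$ if it is used by Max and to $v^-$ if it is used by Min. Passing to $\G+\kappa$ adds $\kappa\alpha$ to $H(n)$ and leaves the potentials and policies unchanged.

\paragraph{Ledgers}
A player who uses our strategies keeps a \emph{ledger}: a record of $P,B,C$ computed as if the winner of every round paid exactly that player's bid. In Max's ledger, $P$ and $B$ are at most their true values and $C$ is at least its true value. The reverse holds for Min. So a strategy that is legal in the ledger is legal in the game, and its guarantee carries over. From now on $P,B,C$ are ledger values.

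In each round the player either \emph{passes}, that is, bids $0$, or uses an $n$-policy whose bid is within the player's budget. We use only the following properties of the ledger.
\begin{description}
\item[(L1)] In a round of the $n$-policy, $\ell_n$ plus the potential $\Pot_n$ of the current vertex increases by at least $H(n)$ if the player is Max, and by at most $H(n)$ if the player is Min.
\item[(L2)] There is a constant $\rho$ such that in a round with bid $x$, each of $P,B,C$ changes by at most $\rho(1+x)$, and neither budget increases by more than $\rho$. A pass increases the budgets by the incomes.
\item[(L3)] The opponent's budget is nonnegative.
\end{description}
To check (L1), write $u=zw+\alpha a-\beta b$, $p=p(n)$, and $\Delta=\Pot_n(v^+)-\Pot_n(v^-)$. If Max wins, $\ell_n$ changes by $u(v)-(z\lambda+\alpha)x_n(v)=u(v)-(1-p)\Delta$. If Min wins, it changes by $u(v)+p\Delta$. By~\eqref{eq:pot}, the increase in (L1) is exactly $H(n)$ if Max wins and moves to $v^+$, or Min wins and moves to $v^-$. Any other move of the opponent favors the player.

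\subsection{Zones and price curves}
Write $e_q=(1-q,q)$. The price vector $n=(0,e_q)$ has $\ell_n=L_q$, and we call its policy the \emph{$q$-policy}. Define the \emph{drift}
\[
g(q)=H(0,e_q)=\MP^q\big((1-q)a-qb\big).
\]
Fix $K>0$ such that the potentials of all $q$-policies have span at most $K/2$. Their bids are then at most $K/2$. The same $K$ serves for all games $\G+\kappa$.

\begin{lemma}\label{lem:hold}
If $L_q\geq K$ and $g(q)\geq0$, then Max can use the $q$-policy forever, and $L_q\geq K/2+g(q)t$ after $t$ rounds. If $L_q\leq-K$ and $g(q)\leq0$, then Min can use it forever, and $L_q\leq-K/2+g(q)t$.
\end{lemma}
\begin{proof}
The bounds follow from (L1) as long as the bids are legal. By (L3) they imply that the player's budget is at least $K/2$, so the next bid is legal.
\end{proof}

The drift is continuous and semialgebraic, and $g(0)>0>g(1)$. So $\{q:g(q)<0\}$ is a union of intervals $(\sigma_1,\tau_1),\ldots,(\sigma_{m-1},\tau_{m-1}),(\sigma_m,1]$, where
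\[
0=:\tau_0<\sigma_1<\tau_1\leq\sigma_2<\cdots\leq\sigma_m<\tau_m:=1.
\]

\begin{definition}({\bf Zones})
For $1\leq j\leq m$, \emph{zone $j$} consists of the configurations with $L_{\tau_{j-1}}>K$ and $L_{\tau_j}<-K$. The first condition is dropped if $j=1$, and the second if $j=m$.
\end{definition}

For $\zeta=(\alpha,\beta)$ we abbreviate $H(1,\zeta)$ to $H(\zeta)$. If $\lambda=\mu=0$ we set $H(0,0)=+\infty$. Thus $H$ is upper semicontinuous on the whole quadrant. The \emph{axis} is the ray $\{se_0:s\geq0\}$, and $W_\tau$ is the wedge $\{se_0+te_\tau:s,t\geq0\}$.

\begin{definition}({\bf Price curves})
For $\tau\in(0,1]$, a \emph{$\tau$-curve} is a set $\Gamma=\{se_0+Y(s)e_\tau:s\geq0\}$, where $Y:[0,\infty)\to[0,\infty)$ is continuous and concave. We put
\[
U(\tau)=\sup_{\Gamma\text{ a $\tau$-curve}}\ \inf_{\zeta\in\Gamma}H(\zeta)
\qquad\text{and}\qquad
\Phi_j=\min_{j\leq i\leq m}U(\tau_i).
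\]
\end{definition}

The \emph{region} of $\Gamma$ is $D=\{se_0+te_\tau:s\geq0,\ 0\leq t\leq Y(s)\}$. Regions are exactly the closed convex proper subsets of $W_\tau$ that contain the axis. Indeed, such a set cannot contain a ray in direction $e_\tau$, as it would then be all of $W_\tau$. The curve is the boundary of its region relative to $W_\tau$.

Since $Y(s)/s$ has a finite limit, $\Gamma$ tends to infinity in a direction $e_\sigma$ with $\sigma<\tau$. We call $\sigma$ the \emph{direction} of $\Gamma$. The recession cone of $D$ is $W_\sigma$. If $H$ is bounded below on $\Gamma$, then homogeneity gives $g(\sigma)\geq0$. Consequently,
\begin{equation}\label{eq:dir}
\text{if $\sigma_j<\tau\leq\tau_j$ and $H$ is bounded below on a $\tau$-curve, then its direction is at most $\sigma_j$.}
\end{equation}

\begin{lemma}\label{lem:closed}
The supremum $U(\tau_j)$ is finite and attained, and $\limsup_{q\uparrow\tau_j}U(q)\leq U(\tau_j)$.
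\end{lemma}
\begin{proof}
Write $\tau=\tau_j$. Let $q_k\leq\tau$ tend to $\tau$, let $c_k\to c\in\R$, and let $\Gamma_k$ be $q_k$-curves on which $H\geq c_k$, with regions $D_k$. We find a $\tau$-curve on which $H\geq c$.

Fix $q\in(\sigma_j,\tau)$. Since $g(q)<0$, we have $H(te_q)\to-\infty$. So $H<c-1$ on a connected set $\Delta$ that consists of a tail of the ray through $e_q$ and a small open disc around the start of this tail. For large $k$, the set $\Delta$ lies in $W_{q_k}$ and misses $\Gamma_k$. By~\eqref{eq:dir} it is not contained in $D_k$, so it is disjoint from $D_k$.

Pass to a subsequence along which $D_k$ converges to a set $D$ in the sense of Painlev\'e and Kuratowski \cite[Chapter~4]{RW98}. The set $D\subseteq W_\tau$ is closed and convex, contains the axis, and misses the disc. So it is a region. Consider an open ball around a point $\zeta$ of its curve. The ball meets $D_k$ for large $k$. It also contains an interior point of $W_\tau$ outside $D$, which lies in $W_{q_k}\setminus D_k$ for large $k$. Hence the ball meets $\Gamma_k$, and upper semicontinuity gives $H(\zeta)\geq c$.

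It remains to see that $U(\tau)$ is finite. The axis shows that $U(\tau)\geq\min w$. A $\tau$-curve on which $H\geq0$ meets the segment from $e_0$ to the center of the disc chosen for $c=0$, and $H$ is bounded on this segment.
\end{proof}

The next lemma removes the quantifier over functions. The set $O_c=\{\zeta\in W_\tau:H(\zeta)<c\}$ is semialgebraic and relatively open, so it has finitely many connected components, each relatively open. For a set $I$ of components, let $D_I$ be the closed convex hull of the axis and the members of $I$.

\begin{lemma}\label{lem:hull}
There is a $\tau$-curve on which $H\geq c$ if and only if, for some $I$, we have $D_I\neq W_\tau$ and the relative boundary of $D_I$ misses $O_c$.
\end{lemma}
\begin{proof}
The condition is clearly sufficient. Conversely, let $D$ be the region of such a curve. Each component lies inside $D$ or is disjoint from it. Let $I$ consist of those inside. Then $D_I\subseteq D$. The members of $I$ lie in the relative interior of $D_I$, and the other components miss $D_I$.
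\end{proof}

\subsection{A strategy for Max}
Fix $\eps>0$. In this section Max plays in $\G+\eps$, while $H$, $g$, $\sigma_j$, and $\tau_j$ refer to $\G$.

\begin{lemma}\label{lem:climb}
If $L_{\tau_{j-1}}\geq K$, then Max can make $L_{\sigma_j}$ exceed any given number.
\end{lemma}
\begin{proof}
On $[\tau_{j-1},\sigma_j]$ the drift of $\G+\eps$ is at least $\gamma=\eps(1-\sigma_j)>0$. Suppose that $L_q\geq K$ for some $q$ in this interval. After $t$ rounds of the $q$-policy we have $L_q\geq\gamma t$, and $B+C$ has grown by at most $2\rho t$. Hence $L_{q'}=L_q-(q'-q)(B+C)$ tends to infinity for $q'=\min(\sigma_j,q+\gamma/(4\rho))$. Finitely many such steps reach $\sigma_j$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\Gamma$ be a $\tau$-curve with direction $\sigma$ on which $H\geq c$. There is a number $M$ such that, whenever $L_\sigma>M$, Max can guarantee that either $L_\tau\geq K$ at some time or the payoff is at least $c-\eps$.
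\end{lemma}
\begin{proof}
If $\lambda=\mu=0$, we first move the curve away from the origin by replacing $Y$ with $Y+\delta$. For $s>0$ this does not lower the bias, and it lowers the weights by at most $\delta\|b\|$. So for small $\delta$ we have $H\geq c-\eps/2$ on the new curve, by continuity also at $s=0$. We use only this weaker bound.

Let $D$ be the region of $\Gamma$, and let $\mathcal N\subseteq\R^3$ be the closed convex cone generated by $\{1\}\times D$. Its part with first coordinate $0$ is $\{0\}\times W_\sigma$. Let $\Sigma$ consist of the unit vectors in the directions $(1,\zeta)$ for $\zeta\in\Gamma$, and $(0,e_\sigma)$. The set $\Sigma$ is compact, and $d(n)$ and $z+\alpha$ are positive on it. So the $n$-policies with $n\in\Sigma$ have bounded spans and bids at most some $\bar x$, and there is $\eta>0$ with
\begin{equation}\label{eq:rate}
H(n)+\eps\alpha-z(c-\eps)\geq\eps\alpha+\eps z/2\geq\eta\qquad(n=(z,\alpha,\beta)\in\Sigma).
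\end{equation}

Max tracks the vector
\[
\xi=\big(Z_0+P-(c-\eps)t,\ B-M,\ -(C+M)\big),
\]
where $t$ is the time and $Z_0,M$ are constants chosen below. Under the policies from $\Sigma$, it moves by at most a constant $A$ per round. By (L1) and~\eqref{eq:rate}, there is $T$ such that $T$ rounds of any such $n$-policy move $\xi$ by a vector $\Delta$ with $\zug{n,\Delta}\geq\eta T/2$. Put
\[
d_0=A^2T/\eta+AT,\qquad M=K+d_0+AT+\bar x .
\]
Let $\mathcal N^*=\{\xi:\zug{n,\xi}\geq0\text{ for all }n\in\mathcal N\}$. Initially $L_q>M$ for all $q\leq\sigma$. So the linear function $\alpha(B-M)-\beta(C+M)$ is positive on the nonzero recession directions of $D$, and is therefore bounded below on $D$. We choose $Z_0$ so that initially $\xi\in\mathcal N^*$.

Max plays in blocks of $T$ rounds, for as long as $L_\tau<K$. He maintains the following.

\smallskip\noindent{\bf Invariant:} At the start of a block, the distance $d$ from $\xi$ to $\mathcal N^*$ is at most $d_0$.\smallskip

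If $d=0$, he uses any policy from $\Sigma$. Otherwise, let $\xi'$ be the nearest point of $\mathcal N^*$. Then $\xi'-\xi=dn$ for a unit vector $n\in\mathcal N$ with $\zug{n,\xi'}=0$, and he uses the $n$-policy.

\smallskip\noindent{\bf Claim:} $n\in\Sigma$.\smallskip

We have $\zug{(0,e_\tau),\xi'}\leq L_\tau-M+d_0<0$. If $n\notin\Sigma$, then $n$ is a multiple of $(1,\zeta)$ with $\zeta\in D\setminus\Gamma$, or of $(0,e_q)$ with $q<\sigma$. In both cases $n+\delta(0,e_\tau)\in\mathcal N$ for small $\delta>0$. This vector has a negative inner product with $\xi'\in\mathcal N^*$, a contradiction.

After the block, the squared distance to $\mathcal N^*$ is at most
\[
|\xi+\Delta-\xi'|^2\leq d^2-d\eta T+A^2T^2 .
\]
So the distance does not increase if $d\geq A^2T/\eta$, and otherwise it is at most $d+AT\leq d_0$. This proves the invariant. Inside a block the distance is at most $d_0+AT$. Since $(0,1,0)\in\mathcal N$, we get $B\geq M-d_0-AT\geq\bar x$, so all bids are legal. Since $(1,0,0)\in\mathcal N$, the quantity $P-(c-\eps)t$ is bounded below.
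\end{proof}

\subsection{A strategy for Min}
We show that when no good curve exists, Min can bring the average profit down and still keep her lead.

\begin{lemma}\label{lem:min}
Let $g(q)<0$ and $c>U(q)$. After any history that ends with $L_q\leq-K$, Min can force the play to reach a time $t$ at which $P_t\leq ct$ and $L_q\leq-K$.
\end{lemma}
\begin{proof}
A \emph{state} is a tuple $\zug{v,B,C,Z}$, where $Z\in\R$ stands for $P_t-ct$. Let $\mathcal S$ be the set of states with $B\geq0$ and $L_q\leq-K$. On $\mathcal S$ we have $C\geq-L_q$. Let $X\subseteq\mathcal S$ be the set of states from which Min cannot force a visit to a state of $\mathcal S$ with $Z\leq0$. From a state of $X$ she also cannot force a visit to $\mathcal S\setminus X$. We must show that $X$ is empty.

For $\zeta=(\alpha,\beta)$ put $f_\zeta=Z+\alpha B-\beta C$, and let
\[
\mathcal A=\{\zeta\in W_q: f_\zeta\text{ is bounded below on }X\}.
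\]
This set is convex. It contains the axis, because $Z>0$ and $B\geq0$ on $X$.

\smallskip\noindent{\bf Claim:} If $\zeta\in\mathcal A$, $\delta>0$, and $\zeta'=\zeta+\delta e_q$ satisfies $H(\zeta')+\delta\rho<c$, then $\zeta'\in\mathcal A$.\smallskip

Let $f_\zeta\geq-M$ on $X$, and let $\Pi$ be the span of $\Pot_{(1,\zeta')}$. Suppose that some state of $X$ has $f_{\zeta'}\leq-M'$, where $M'$ is a large constant. From this state, let Min use the $(1,\zeta')$-policy for as long as the state is in $X$. Since $f_{\zeta'}=f_\zeta+\delta L_q$, property (L1) shows that if the state is in $X$ after $t$ rounds, then
\begin{equation}\label{eq:push}
\delta C\ \geq\ -\delta L_q\ =\ f_\zeta-f_{\zeta'}\ \geq\ M'-M-\Pi+\big(c-H(\zeta')\big)t .
\end{equation}
The bids of this policy are bounded, and so are its one-round changes to $L_q$. So if $M'$ is large enough, \eqref{eq:push} shows that Min can afford the next bid and that the next state is in $\mathcal S$. The left side of~\eqref{eq:push} grows by at most $\delta\rho$ per round, which is less than $c-H(\zeta')$. Hence the play reaches $\mathcal S\setminus X$, a contradiction. So $f_{\zeta'}>-M'$ on $X$, and the claim follows.

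Let $D$ be the closure of $\mathcal A$, and suppose that $D\neq W_q$. Then $D$ is the region of a $q$-curve. Since $c>U(q)$, this curve has a point $\zeta_0$ with $H(\zeta_0)<c$. The function $H$ is continuous at $\zeta_0$. So there is $\delta>0$ such that the claim applies to all $\zeta\in\mathcal A$ close to $\zeta_0$. It follows that $\zeta_0+\delta e_q\in D$, which is impossible for a point of the curve.

Thus $D=W_q$, and the convex set $\mathcal A$ contains the interior of $W_q$. In particular, for every $s>0$ the function $f_{e_0+se_q}=Z+B+sL_q$ is bounded below on $X$. Now let Min use the $q$-policy from any state of $\mathcal S$. By Lemma~\ref{lem:hold}, $L_q\leq g(q)t$ after $t$ rounds, while $Z+B$ grows by at most a constant per round. For large $s$, both $L_q$ and $Z+B+sL_q$ tend to $-\infty$. So the play reaches $\mathcal S\setminus X$, and $X$ is empty.
\end{proof}

\subsection{Putting it all together}
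\begin{theorem}\label{thm:main}
Let $\G$ be a strongly-connected game.
\begin{enumerate}
\item From every configuration in zone $j$, Min can guarantee a payoff of at most $\Phi_j$.
\item From every configuration in zone $j$ and for every $\eps>0$, Max can guarantee a payoff of at least $\Phi_j-\eps$ in $\G+\eps$.
\item For all but finitely many $\kappa>-\min a$, the game $\G+\kappa$ has a value throughout each of its zones, and this value is the number $\Phi_j$ computed for $\G+\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Fix $i\geq j$. If $i=m$, Min passes until $L_1=-C\leq-K$, and we set $q_k=1$ for all $k$. If $i<m$, then $L_{\tau_i}\leq L_{\tau_j}<-K$. We then choose $q_k\uparrow\tau_i$ in $(\sigma_i,\tau_i)$ with $L_{q_1}\leq-K$ and all $U(q_k)$ finite. Min plays in phases. In phase $k$ she uses the $q_k$-policy for at least one round and until $L_{q_k}\leq-K$. She then applies Lemma~\ref{lem:min} with $c_k=U(q_k)+1/k$. The phase ends with $P_t/t\leq c_k$ and $L_{q_{k+1}}\leq L_{q_k}\leq-K$. By Lemma~\ref{lem:closed}, the payoff is at most $U(\tau_i)$.

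(2) If $j=1$, Max first passes until $L_0=B\geq K$. So we may assume $L_{\tau_{j-1}}\geq K$. Take a $\tau_j$-curve on which $H\geq U(\tau_j)$. By~\eqref{eq:dir} its direction $\sigma$ is at most $\sigma_j$. By Lemma~\ref{lem:climb}, Max can make $L_\sigma\geq L_{\sigma_j}$ as large as Lemma~\ref{lem:max} requires. That lemma gives a payoff of at least $U(\tau_j)-\eps$, unless $L_{\tau_j}\geq K$ at some time. In that event he starts again with $j+1$. The event cannot occur for $j=m$, because $L_1=-C\leq0$.

(3) By Hardt's triviality theorem \cite{BPR06}, the space of parameters $(\kappa,\tau,c)$ splits into finitely many semialgebraic parts, on each of which the components of $O_c$ form semialgebraic families. So the condition in Lemma~\ref{lem:hull} is semialgebraic in the parameters. It follows that $m$, $\tau_i$, and $U(\tau_i)$ are semialgebraic functions of $\kappa$, and hence are continuous outside a finite set. Let $\kappa$ lie outside this set. A configuration in zone $j$ of $\G+\kappa$ is in zone $j$ of $\G+(\kappa-\eps)$ for small $\eps$. Apply (2) to the latter game and let $\eps\to0$. Together with (1), this gives the value.
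\end{proof}

\begin{example}\label{ex:rich2}
In Example~\ref{ex:rich}, showing one's own ad is optimal in all the random-turn games. So
\[
g(q)=(1-q)(3+16q^2)-q\big(3+16(1-q)^2\big)=(1-4q)(1-2q)(3-4q),
\]
and $\tau_1=1/2$. Also $H(\alpha,\beta)=p+(\alpha+\beta)g(p)$, where $p=\beta/(\alpha+\beta)$. On the ray $p=1/4$ we have $H=1/4$. Any $\tau_1$-curve on which $H$ is bounded below meets this ray away from the origin, or leaves the origin below it, or has $p\to1/4$ from above. In each case $\inf H\leq1/4$. So $U(1/2)=1/4$, and similarly $U(1)=3/4$. The same computation applies to $\G-\eps$, whose drift has nearby roots. Hence the values in the two zones are $1/4$ and $3/4$.\hfill$\square$
\end{example}

For constant incomes and $\mu=0$ there are no exceptional cases.

\begin{theorem}\label{thm:const}
Let $\G$ be strongly connected, with constant incomes $a,b$ and $\mu=0$. At every configuration the value exists and equals
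\[
\Phi(a,b)=\max_{0\leq y\leq a}\Big(\MP^{y/(y+b)}(w)-\lambda y\Big).
\]
\end{theorem}
\begin{proof}
Here $g(q)=(1-q)a-qb$, so there is one zone. Put $f(y)=\MP^{y/(y+b)}(w)-\lambda y$. In terms of $y=b\beta/(\lambda+\alpha)$ we have
\[
H(\alpha,\beta)=f(y)+\alpha(a-y).
\]
For fixed $y\leq a$, the line $\beta=y(\lambda+\alpha)/b$ is a $1$-curve on which $H\geq f(y)$. So $U(1)\geq\Phi(a,b)$.

Conversely, let $H\geq c$ on a $1$-curve. Along it, $y$ is a continuous function of $\alpha>0$. If $y=a$ somewhere, then $c\leq f(a)$. If $y<a$ throughout, then $c\leq\Phi(a,b)+\alpha a$ for all $\alpha>0$. If $y>a$ throughout, then $\alpha(y-a)\leq\max w-c$, so $y\to a$ as $\alpha\to\infty$, and again $c\leq f(a)$. Hence $U(1)=\Phi(a,b)$. This expression is continuous in $a$. So it suffices to apply Theorem~\ref{thm:main}(1) to $\G$ and Theorem~\ref{thm:main}(2) to $\G-\eps$.
\end{proof}

For $\lambda=0$ the value is $\MP^{a/(a+b)}(w)$. This is the formula of \cite{AHI18}, with incomes in place of initial budgets.

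\subsection{Extension to general graphs}\label{sec:general}
As in \cite{AHI18}, we reduce to a reachability game whose targets are the bottom strongly-connected components (BSCCs). Fix a payoff $c$. For a vertex $v$ in a BSCC, put $\thresh(v)=\tau_{j-1}$, where $j$ is the first zone of that BSCC with $\Phi_j\geq c$. If there is no such zone, put $\thresh(v)=1$. At the other vertices we impose the poorman recurrence of \cite{LLPSU99},
\[
\thresh(v)=F(r^+,r^-):=\frac{r^+}{1+r^+-r^-},
\]
where $r^+$ and $r^-$ are the largest and smallest values of $\thresh$ on the successors of $v$.

\begin{theorem}
These equations have a unique solution in $[0,1]^V$. For every $\delta>0$, the following holds at all configurations $\zug{v,B,C}$ with $B+C$ sufficiently large. If $B/(B+C)\geq\thresh(v)+\delta$, then Max can guarantee $c-\eps$ in $\G+\eps$ for every $\eps>0$. If $B/(B+C)\leq\thresh(v)-\delta$, then Min can guarantee a payoff below $c$ in $\G$.
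\end{theorem}
\begin{proof}
The partial derivatives of $F$ are nonnegative and sum to $1/(1+r^+-r^-)$. Iterating the recurrence from $1$ and from $0$ outside the BSCCs therefore converges to the greatest and the least solution. Suppose that their maximal difference is positive, and is attained at $v$. The sum of the derivatives is less than $1$ unless $r^+=r^-$. So both solutions are constant on the successors of $v$, and the maximal difference is attained at all of them. This propagates to a BSCC, a contradiction.

Given $r^-\leq r^+$, let $r=F(r^+,r^-)$ and consider the bid $x=(r^+-r^-)(B+C)/(1+r^+-r^-)$. Then
\[
L_{r^-}-(1-r^-)x=L_r=L_{r^+}+r^+x .
\]
Before incomes are added, the left side is the lead over $r^-$ after Max pays $x$, and the right side is the lead over $r^+$ after Min pays $x$. In particular, Max can afford $x$ if $L_r>0$, and Min can afford it if $L_r<0$.

Choose $k$ so that both $k$-th iterates are within $\delta/2$ of $\thresh$. Max uses these bids for the iterates from above, with index decreasing from $k$, and moves to a successor with the smallest iterate. His lead over the current iterate starts at $\delta(B+C)/2$ or more and drops by at most $\|b\|$ per round. So it stays above $K$ for $k$ rounds, where $K$ is chosen to serve for all BSCCs. A lead over $1$ is never positive. Hence he enters a BSCC at a vertex $v'$ with $L_{\thresh(v')}>K$, and the proof of Theorem~\ref{thm:main}(2) applies. Symmetrically, Min uses the iterates from below and enters a BSCC with $L_{\thresh(v')}<-K$. Then $\thresh(v')=\tau_i$ for some $i\geq1$ with $\Phi_i<c$, and the proof of Theorem~\ref{thm:main}(1) applies.
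\end{proof}

\subsection{Application to ongoing auctions}
We now drop the remaining assumptions. An \emph{ongoing auction} has finitely many states with rewards $w$. Each state has finitely many \emph{moves}, and a move is a probability distribution on the states. The graph of possible transitions is strongly connected. An advertiser with income $a>0$ per round faces $k$ competitors, who have separate budgets and total income $b>0$ per round. The highest bidder chooses the move and pays an amount between the two highest bids. States, winners, and moves are public. Neither side sees the budgets, bids, or payments of the other. The advertiser's utility is the lower limit of his average reward minus payment. Random-turn values are defined as before.

\begin{theorem}\label{thm:auction}
Let $\Phi(a,b)=\max_{0\leq y\leq a}\big(\MP^{y/(y+b)}(w)-y\big)$ and $\eps>0$. The advertiser has a deterministic strategy whose utility is almost surely at least $\Phi(a,b)-\eps$, for all initial budgets and all behavior of the competitors. Acting together, the competitors can almost surely hold his utility to at most $\Phi(a,b)+\eps$.
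\end{theorem}
\begin{proof}
In~\eqref{eq:pot} and in the policies, read $\Pot(v^\pm)$ as the largest and smallest expected potential after a move. Lemma~\ref{lem:pot} then holds with the same proof, with $3/\theta$ in place of $3$, where $\theta$ is the least positive transition probability. We regard the competitors as Min, with their total budget. The richest of them submits her bid and the others bid $0$. Since $\lambda=1$ and $\mu=0$, the bids of all policies are bounded by one constant $\bar x$.

The player starts the ledger at $P=B=C=0$. The ledger understates the player's own income by a small $\delta>0$ and overstates the opponent's by $\delta$. After a round of an $n$-policy, let $\chi$ be the potential of the new state minus its expectation under the chosen move. The player subtracts $\chi n/|n|^2$ from the vector $(P,B,-C)$. With these corrections (L1) holds on every play. The corrections are uniformly bounded, so (L2) holds as well. We enforce (L3) by stopping a play, and counting it as a success for the player, when the opponent's ledger budget becomes negative.

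The proof of Theorem~\ref{thm:const} now gives ledger strategies that come within $\delta$ of $\Phi(a-\delta,b+\delta)$ for Max and of $\Phi(a+\delta,b-\delta)$ for Min. They begin by passing, so they can be started with any amount in the player's own ledger budget. In the real auction the player follows this strategy. Whenever the opponent's ledger budget is negative, or the prescribed bid cannot really be paid, the player passes and restarts the strategy from the current ledger.

The corrections are bounded martingale differences, so their sum over $t$ rounds is almost surely $o(t)$. On this event, the opponent's ledger budget is at least $\delta t-o(t)$. The player's real budget exceeds the ledger budget by at least $\delta t-o(t)$, which is eventually more than $k\bar x$. So there are only finitely many restarts. The corrections do not change the payoff, and the theorem follows from the continuity of $\Phi$.
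\end{proof}

\section{Computational Complexity}
All data are now rational and written in binary. For $r\in[\tau_{j-1},\tau_j)$ put $\Phi(r)=\Phi_j$, and put $\Phi(1)=\Phi_m$.

\begin{center}
{\bf INCOME-VAL}\quad Given a strongly-connected game, $r\in[0,1]$, and $c$, decide whether $\Phi(r)\geq c$.
\end{center}

Both lower bounds use the fact that random-turn games can evaluate circuits. A \emph{circuit} has gates for $+$, $-$, $\max$, $\min$, and halving. Its inputs are $\delta$, $p-\frac12$, $\alpha-1$, and $\beta-1$.

\begin{lemma}\label{lem:gadget}
Given a circuit $S$, one can compute in polynomial time an integer $\ell$ of polynomial magnitude and a rational $0<\eta\leq1/(1000\ell)$ with the following property. For all rational $\delta\in(0,1]$ and $a_0,b_0\geq1/4$, one can construct in polynomial time a strongly-connected graph with weights $w$ and positive incomes $a,b$ such that
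\[
R:=\MP^p(w+\alpha a-\beta b)-(p+a_0\alpha-b_0\beta)
\]
and the drift $g$ satisfy:
\begin{enumerate}
\item $R=\eta\,\varphi(p)\,S$ for $\alpha,\beta\in[0,3]$, where $\varphi\geq0$ on $[0,1]$ and $\varphi\geq4^{-\ell}$ on $[\frac14,\frac34]$;
\item $|R|\leq\eta(8+\alpha+\beta)$ for all $\alpha,\beta\geq0$;
\item $g(q)-(1-q)a_0+qb_0$ is $\frac14$-Lipschitz.
\end{enumerate}
If $S$ does not use $\alpha$ or $\beta$, then $a=a_0$ and $b=b_0$.
\end{lemma}
\begin{proof}
Arrange the circuit in layers. Replace each halving by a doubling of the other wires in its layer, and compensate by scaling the inputs down. Remove subtraction by computing every wire together with its negative. Using $\max(x,x)$, $\min(x,x)$, and $x+0$, make all gates of a layer have the same type.

We build a layered acyclic game whose weights are affine in $\alpha,\beta$. The \emph{value} of a vertex is its weight, plus $p$ times the largest and $1-p$ times the smallest value of a successor. An input has the form $\iota=c_0+c_1p+c_2\alpha+c_3\beta$, where $|c_i|\leq1$ and at most one of $c_1,c_2,c_3$ is nonzero. It gets a vertex of weight $c_0+c_2\alpha+c_3\beta$ with two leaves of weights $1+c_1$ and $0$. This vertex has value $\iota+p$, which lies in $[-4,4]$ when $\alpha,\beta\leq3$. Every layer also has vertices $\top$ and $\bot$ of values $4$ and $-4$, each on a path to a leaf of that weight. All other weights are $0$. For vertices with values $x,x'\in[-4,4]$, we implement the gates as follows.
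\begin{itemize}
\item A vertex with successors $x,x',\bot$ has value $p\max(x,x')-4(1-p)$.
\item A vertex with successors $x,x',\top$ has value $(1-p)\min(x,x')+4p$.
\item A vertex with successors $x,\top$ has value $4p+(1-p)x$. This is at least the value $px'-4(1-p)$ of a vertex with successors $x',\bot$. A parent of these two has value $p(1-p)(x+x')+4(2p-1)$.
\end{itemize}
By induction, for $\alpha,\beta\leq3$ the vertex of a gate with output $y$ has value $\varphi(p)y+Q(p)$. Here $\varphi=p^i(1-p)^j$ and the polynomial $Q$ depend only on the layer, and $i+j$ is at most the depth. Let $\varphi$ and $Q$ refer to the output vertex, which is the root. Its value is always a convex combination of input values and $\pm4$, so it is at most $4+\alpha+\beta$ in absolute value. Likewise $|Q|\leq4$.

A second layered game cancels $Q$. Write $Q(p)=\sum_iQ_i\binom di p^i(1-p)^{d-i}$ with $d\geq1$. Take vertices $(i,j)$ for $0\leq i\leq j\leq d$, where $(i,j)$ has successors $(i,j+1)$ and $(i+1,j+1)$ for $j<d$. Give $(i,d)$ the weight $i/d-\eta Q_i$, and the other vertices the weight $0$. Let $\ell$ be the total number of layers in the two games. Choose $\eta\leq1/(1000\ell)$ so that these weights increase with $i$. Then $(0,0)$ has value $p-\eta Q(p)$.

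Multiply the weights of the first game by $\eta$. Join its leaves to $(0,0)$, join all vertices $(i,d)$ to its root, and delete the vertices that the root cannot reach. Every play returns to the root after $\ell$ rounds. Multiply all weights by $\ell$, add $a_0\alpha-b_0\beta$ to each, and write the result as $w+\alpha a-\beta b$. The incomes are at least $1/4-\ell\eta$, and (1) and (2) hold. The function in (3) is $\eta$ times the value of the root when the bias is $q$ and the only nonzero weights are $c_2(1-q)+c_3q$ at the inputs. Each layer adds at most $2$ to the Lipschitz constant of this value, which gives (3).
\end{proof}

For the upper bounds we use two facts from real algebraic geometry \cite{BPR06}. First-order formulas over the reals with a bounded number of variables can be decided in polynomial time, when polynomials are written densely. Moreover, every isolated point of a set defined by such a formula is \emph{short}, meaning that its coordinates are algebraic numbers with descriptions of polynomial size.

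We also need a description of $\MP^p(u)$. Fix a choice of $v^+$ and $v^-$ for all $v$. The solutions $(\Pot,h)$ of~\eqref{eq:pot} that agree with this choice and vanish at a fixed vertex form a polytope, by Lemma~\ref{lem:pot}. A \emph{basis} is such a choice together with a square subsystem of the constraints. It is \emph{feasible} at $(p,u)$ if the subsystem has a unique solution and this solution lies in the polytope. Some basis is always feasible, and every feasible basis gives $h=\MP^p(u)$. When $p$ and $u$ depend on one or two parameters as they do below, Cramer's rule expresses feasibility and $h$ by formulas of polynomial size.

\begin{theorem}\label{thm:np}
For constant incomes and $\mu=0$, INCOME-VAL is NP-complete.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:const}, it suffices to guess a basis and check that for some $y\in[0,a]$ it is feasible at $p=y/(y+b)$ with $h-\lambda y\geq c$. So the problem is in NP.

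For hardness, take a CNF formula in $k$ variables. Let $t_1=p-\frac12$ and $t_{i+1}=4|t_i|-2\delta$. Represent the $i$-th variable by $t_i$ and its negation by $-t_i$. Let $S$ be the minimum, over the clauses, of the largest literal in the clause. If the formula is unsatisfiable, then $S\leq0$ for all $p$. Given a satisfying assignment, set $t_{k+1}=0$ and $t_i=\pm(t_{i+1}+2\delta)/4$, with signs given by the assignment. Then $\delta/4\leq|t_i|\leq\delta$ for $i\leq k$. So $S\geq\delta/4$ at some $p$ with $|p-\frac12|\leq\delta$.

Apply Lemma~\ref{lem:gadget} with $a_0=1$, $b_0=1/4$, and $\delta=\eta4^{-\ell}/32$, and take $\lambda=1$. Substituting $y=p/(4(1-p))$ in Theorem~\ref{thm:const} shows that the value is
\[
\max_{0\leq p\leq4/5}\Big(\frac14-\frac{(2p-1)^2}{4(1-p)}+\eta\,\varphi(p)S\Big).
\]
It is at most $1/4$ if the formula is unsatisfiable, and at least $1/4-4\delta^2+8\delta^2$ otherwise.
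\end{proof}

\begin{theorem}\label{thm:pspace}
INCOME-VAL is PSPACE-complete. Even for games with one zone and $\lambda=\mu=0$, it is PSPACE-hard to distinguish whether Max can guarantee a payoff of at least $1/2$ or Min can guarantee a payoff below $1/2$.
\end{theorem}
\begin{proof}
\emph{Membership.} The numbers $\tau_j$ are roots of polynomials that come from bases, or equal $1$. So they are short and can be enumerated in polynomial space. By Lemma~\ref{lem:closed}, we need to decide for each relevant $\tau=\tau_j$ whether $H\geq c$ on some $\tau$-curve. If so, Lemma~\ref{lem:hull} lets us take its region to be some $D_I$. We show that this curve consists of pieces with descriptions of polynomial size.

The projective map $\zeta\mapsto\zeta/(1+\alpha+\beta)$ sends $W_\tau$ into a triangle and preserves convexity. Let $J$ be the closure of the image of the axis and the members of $I$. The closure of the image of $D_I$ is the convex hull of $J$. The boundary of $J$ lies on the sides of the triangle and on the zero sets of the nonzero polynomials in the conditions ``the basis is feasible and $h<c$''. Consider the irreducible components of all these curves. Call a point \emph{special} if it is a singular point of one component or lies on two.

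Every extreme point of the hull lies on the boundary of $J$. If it is not special, then $J$ contains a smooth arc of one component through it. This component is not a line, and the supporting line is tangent to it. So each endpoint of an edge of the hull is special, or is a point where the edge is tangent to a nonlinear component. There are finitely many special points. By duality of plane curves, only finitely many lines pass through a given point and are tangent to a given nonlinear component, or are tangent to nonlinear components at two distinct points. Hence the pair of endpoints of an edge is an isolated point of a set defined by a bounded number of the polynomials, and so it is short. Special points are short for the same reason.

The rest of the curve consists of arcs of components. Use the coordinates $(s,t)$ of $se_0+te_\tau$. Cut each arc at special points and at the zeros of the discriminant and the leading coefficient, with respect to $t$, of its square-free defining polynomial. Each piece of $Y$ is then a linear function or a specified real root of one polynomial, on an interval with short endpoints. The last interval is unbounded.

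A nondeterministic algorithm guesses the pieces from left to right and stores two at a time. It checks that they form a continuous, nonnegative, concave function on $[0,\infty)$. It checks that $H\geq c$ on each piece by running through all bases. Savitch's theorem gives membership in PSPACE.

\smallskip
\emph{Hardness.} Consider a formula $\forall X_1\exists Y_1\cdots\forall X_k\exists Y_k\,\psi$, with $\psi$ in CNF. We first build a maze that can be crossed if and only if the formula is true. For $(t,u)\in\R^2$ let
\[
t_1=t,\quad u_1=u,\quad t_{i+1}=4|t_i|-2,\quad u_{i+1}=4|u_i|-2 .
\]
Represent $X_i$ by $t_i$ and $Y_i$ by $u_i$, and let $\Psi_{k+1}$ evaluate $\psi$ as in Theorem~\ref{thm:np}. Put
\[
\Psi_i=\max\big(|t_{i+1}|-1,\ \min(|u_i|,\Psi_{i+1})\big)\qquad(1\leq i\leq k).
\]

\smallskip\noindent{\bf Claim:} If the formula is false, then for every continuous $u(\cdot)$ there is $t\in[-1,1]$ with $\Psi_1(t,u(t))\leq0$.\smallskip

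We choose nested intervals, starting with $[-1,1]$. At step $i$, the function $t_i$ maps the current interval affinely onto $[-1,1]$. Choose a value of $X_i$ that keeps the remaining formula false. Restrict to the subinterval on which $t_i$ has the corresponding sign and $|t_{i+1}|\leq1$. If $u_i$ vanishes at a point of it, then $\Psi_i\leq0$ there, and hence $\Psi_1\leq0$. Otherwise $u_i$ has a constant sign, which we take as the value of $Y_i$. After $k$ steps $\psi$ is false, so $\Psi_{k+1}<0$ and $\Psi_1\leq0$.

\smallskip\noindent{\bf Claim:} If the formula is true, then $\Psi_1(t,F(t))\geq1/8$ for all $t$, for some $6$-Lipschitz piecewise-linear $F:\R\to[-1,1]$ whose breakpoints are multiples of $\theta=2^{-2k-1}$ in $(-1,1)$.\smallskip

Fix winning replies for the existential variables. For each assignment to the first $i-1$ pairs that follows these replies, we define a function $F_i$. Let $F_{k+1}=0$. For $1/8\leq|s|\leq7/8$, extend the assignment by the sign of $s$ and the winning reply to it. Put $F_i(s)=\pm(F_{i+1}(4|s|-2)+2)/4$, with the sign of the reply. Extend $F_i$ linearly to $[-1/8,1/8]$, and by constants beyond $\pm7/8$. Then $F=F_1$ has the stated form. Suppose that $u_i=F_i(t_i)$. If $|t_i|\notin[1/8,7/8]$, then $\Psi_i\geq1/2$. Otherwise $|u_i|\geq1/4$ and $u_{i+1}=F_{i+1}(t_{i+1})$. If the second case occurs for all $i$, then $\psi$ is true and $\Psi_{k+1}\geq1/8$. The claim follows.

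Next we bend the maze along an approximate parabola, so that the crossing becomes concave. We use the folding approximation of the square, as in \cite{Yar17}. Let $N=2k+2$, $r_0=|t|$, and $r_i=|r_{i-1}-2^{-i}|$. Then $r_N$ is the distance from $t$ to the nearest odd multiple $s$ of $2^{-N}$ in $(-1,1)$, and
\[
\Lambda(t):=\sum_{i=1}^N\big(2^{1-i}r_{i-1}-4^{-i}\big)=t^2-r_N^2=\max_s\,(2st-s^2).
\]
So $\Theta(t)=t/4-\Lambda(t)/8$ is concave with slopes in $(0,\frac12)$, and its slope drops by $\theta/4$ at each multiple of $\theta$ in $(-1,1)$. The slope of $F$ changes by at most $12$ at a breakpoint. Hence $\Theta+\theta F/64$ is concave too, with slopes in $(0,\frac12)$.

Put $t=(\alpha-1)/\delta$, $y=(\beta-1)/\delta$, and
\[
S=\delta\cdot\Big(\Psi_1\big(t,\ 64(y-\Theta(t))/\theta\big)-\frac1{16}\Big).
\]
By homogeneity, $S$ has a circuit of polynomial size that does not depend on $\delta$. Apply Lemma~\ref{lem:gadget} with $a_0=b_0=1/4$ and $\delta=\eta4^{-\ell}/32$, and take $\lambda=\mu=0$. By (3) the drift is strictly decreasing, so there is one zone. With $p=\beta/(\alpha+\beta)$ we obtain
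\[
H(\alpha,\beta)=\frac12+H_0+R,\qquad H_0=\frac{(\alpha-1)^2-(\beta-1)^2}{4(\alpha+\beta)} .
\]
If $\alpha,\beta\leq3$, $p\in[\frac14,\frac34]$, and $|S|\geq\delta/16$, then $R$ has the sign of $S$ and $|R|\geq2\delta^2$.

Suppose that the formula is false. By the first claim, every $1$-curve has a point with $|\alpha-1|\leq\delta$ and $S\leq-\delta/16$. If $\beta\in[\frac12,2]$ at this point, then $H_0\leq\delta^2/4$ and $R\leq-2\delta^2$. Otherwise $|\beta-1|\geq(1+\beta)/3$, so $H_0\leq-(1+\beta)/40$, while $|R|\leq(1+\beta)/100$. Thus $U(1)\leq\frac12-\delta^2$, and Min can guarantee this payoff.

Suppose that the formula is true, and consider the curve $y=\Theta(t)+\theta F(t)/64$ for $\alpha\geq0$. It is concave and satisfies $|\beta-1|\leq(\delta+|\alpha-1|)/2$. Since it is increasing and $\beta>0$ at $\alpha=0$, it is a $1$-curve. On it,
\[
S\geq\frac\delta{16}\qquad\text{and}\qquad H_0\geq\frac{(\alpha-1)^2-\delta^2}{8(\alpha+\beta)} .
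\]
If $|\alpha-1|\leq2\delta$, then $H_0\geq-\delta^2/8$ and $R\geq2\delta^2$. For the other $\alpha\leq3$, we have $H_0\geq\delta^2/16$ and $R\geq0$. For $\alpha>3$ we have $\beta\leq\alpha$, so $H_0\geq\alpha/40$ and $|R|\leq\alpha/200$. Hence $H\geq\frac12+\gamma(1+\alpha)$ on the curve, for some $\gamma\in(0,\frac18)$. The game $\G-\gamma$ still has one zone, and there $U(1)\geq\frac12+\gamma$. By Theorem~\ref{thm:main}(2), Max can guarantee $1/2$ in $\G$.
\end{proof}

\section{Discussion}
The equivalence between poorman games and random-turn games persists when money is earned and has value, but a single bias is replaced by a concave curve of shadow prices. For constant incomes this gives the optimal worst-case profit in an ongoing auction without the four simplifying assumptions of \cite{AHI18}.

Some cases remain open. We do not determine the value in the strips $|L_{\tau_j}|\leq K$ between zones, or for small budgets outside the BSCCs. We do not know whether a value exists at the finitely many exceptional shifts in Theorem~\ref{thm:main}. Our lower bounds use income, so they say nothing about the complexity of thresholds in poorman games without it.

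Our guarantees are against adversarial competitors. It would be interesting to describe the equilibria when each competitor maximizes a profit of their own. The proofs use the auction only through (L1)--(L3) and basic properties of $H$, so similar formulas may hold for other mechanisms, and for other games in which both players have a resource constraint.

\end{document}
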